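\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{APERIODIC UNIMODAL FACTORS OF FINITE AUTOMATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{exm}{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
K\r{u}rka proved that $S$-unimodal systems with finite or eventually
periodic kneading sequences are factors of finite automata, and
conjectured that no other $S$-unimodal systems are. We disprove the
conjecture and complete the classification. An $S$-unimodal system with
aperiodic kneading sequence is a factor of a finite automaton iff this
sequence is finitely renormalizable and each of its prefixes occurs again
immediately after some prefix with an odd number of ones. The Fibonacci
map is an explicit example. In the logistic family almost every system is
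a factor of a finite automaton, and the counterexamples to the conjecture
have positive measure. The core of almost every tent map with slope in
$(\sqrt2,2]$ is a factor of the two-sided full shift on two symbols.
\medskip\\
key words: kneading sequence, subshift of finite type, shadowing,
renormalization.
\end{abstract}

\section{Introduction}

A machine with finitely many infinite tapes, none of which ever moves
backwards, is a dynamical system on a zero-dimensional space. K\r{u}rka
\cite{Ku93,Ku94} proposed the factors of these finite automata as a class
of simple dynamical systems, and tested the proposal on $S$-unimodal
maps. The main result of \cite{Ku94} places in this class all
$S$-unimodal systems with finite, periodic or preperiodic kneading
sequences. The system at the limit of period doubling lies outside it,
and \cite{Ku94} ends with the conjecture that so does every $S$-unimodal
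system with aperiodic kneading sequence.

The conjecture is natural, because the itineraries of such a system do
not form a regular language. The classical coding by a subshift of finite
type, through Markov partitions (Bowen \cite{Bo}), needs both shadowing
and expansiveness, and a unimodal map is never expansive. Shadowing does
occur. Coven, Kan and Yorke \cite{CKY} characterized it for tent maps by
a recurrence condition on the turning point, which holds for almost all
slopes (see also Chen \cite{Ch} and Good, Oprocha and Puljiz \cite{GOP}).
Good and Meddaugh \cite{GM} represent systems with shadowing as factors
of inverse limits of subshifts of finite type. Such a representation does
not yield a single subshift or automaton: every compact system is a
factor of an inverse limit of this kind (see Peng \cite{Pe}).

In the present paper we decide all the cases left open in \cite{Ku94}.
There turn out to be exactly two obstructions to being a factor of a
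finite automaton. One is infinite renormalizability, which K\r{u}rka
found in the case of period doubling. The other is the absence of
\emph{high returns}, that is, of arbitrarily close returns of the turning
point after an odd number of changes of orientation. This is the
recurrence condition of \cite{CKY}. When it fails, a pumping argument
shows that in a factor of a finite automaton the turning point has a
finite orbit.

Most of the work goes into the converse. We surround the subshift of
itineraries by a subshift of finite type and extend the coding map to it.
A sequence which is not an itinerary is repaired in infinitely many
stages. Each stage is a block map, which exchanges ``left'' and ``right''
at certain visits close to the turning point. The later the stage, the
closer these visits are, so the coded points converge uniformly even
though the block maps do not. The hierarchy of visits that we use is a
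symbolic variant of the nice intervals of Martens \cite{Ma} and the
principal nest of Lyubich \cite{Ly94}, and the term high return comes
from that theory. Our variant skips the low returns, and this prevents
one repair from setting off an unbounded chain of others.

No smoothness is needed for these arguments, only the absence of
homtervals. In the last section we apply them to $S$-unimodal systems.
Together with known results on typical critical orbits, they show that
the conjecture fails for almost every logistic map to which it applies.

\section{Finite automata}

A dynamical system $(X,f)$ is a continuous self-map of a compact metric
space. A homomorphism $\varphi:(X,f)\to(Y,g)$ is a continuous map with
$\varphi f=g\varphi$. If it is onto, we call it a factorization and
$(Y,g)$ a factor of $(X,f)$. We write $\omega(x)$ for the set of limit
points of the orbit of $x$, and $\sigma$ for the shift. A $\Z$-subshift
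of finite type is a subset of $A^{\Z}$, with $A$ finite, defined by
forbidding finitely many words.

\begin{dfn}[\cite{Ku94}]
A finite automaton is given by a finite set $T$ of tapes, finite
alphabets $A_t$, and maps $\delta_t:Q\to A_t$, $\eta_t:Q\to\{0,1\}$,
where $Q=\prod_{t\in T}A_t$. It acts on $X=\prod_{t\in T}A_t^{\Z}$. To
obtain $f(u)$, read $q=(u_{t0})_{t\in T}$, replace each $u_{t0}$ by
$\delta_t(q)$, and then apply $\sigma^{\eta_t(q)}$ to tape $t$.
\end{dfn}

\begin{pro}[K\r{u}rka]\label{known}
(a) For each factor of a finite automaton there is a number $q$ such that
the points $x$ for which $\omega(x)$ has at most $q$ elements are
dense.\\
(b) Every continuous monotone self-map of a compact interval is a factor
of a finite automaton.
\end{pro}
These are Theorem 3 and Proposition 11 of \cite{Ku94}. The next two
lemmas are also essentially in \cite{Ku94}, in the proof of Theorem 4 and
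the remark after it. We prove them in the form we need. The $N$-window of
$u\in X$ is $W_N(u)=(u_{tj})_{t\in T,\,|j|\le N}$.

\begin{lem}\label{splice}
Let $(X,f)$ be a finite automaton and $W_N(f^n(u))=W_N(v)$. There is
$z\in X$ with $W_N(f^i(z))=W_N(f^i(u))$ for $0\le i\le n$, and
$W_N(f^{n+i}(z))=W_N(f^i(v))$ for all $i\ge0$.
\end{lem}
Proof: Let $d_t$ be the number of shifts of tape $t$ in the first $n$
steps from $u$. Put $z_{tj}=u_{tj}$ for $j\le d_t+N$, and
$z_{tj}=v_{t,j-d_t}$ for $j>d_t+N$. Up to time $n$ the altered cells stay
to the right of the window, so the computations from $z$ and $u$ have the
same windows. Then $f^n(z)$ agrees with $v$ in all cells $j\ge-N$. This
agreement persists, since no tape moves backwards. $\Box$

\begin{lem}\label{sft}
Every $\Z$-subshift of finite type is a factor of a finite automaton.
\end{lem}
Proof: Up to conjugacy, the subshift consists of the two-sided paths in a
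finite graph with vertex set $B$, in which every vertex has a successor
and a predecessor. For $v,u\in B$ choose a successor $S(v,u)$ and a
predecessor $P(v,u)$ of $v$, each equal to $u$ whenever possible. Take
two tapes over $B$. On reading $(v,u_0)$, the automaton writes $S(v,u_0)$
on the first tape, writes $v$ on the second, and shifts only the second.
To a state with scanned letter $v$ on the first tape and content $u$ on
the second, assign the path
\[ y_0=v,\qquad y_{j+1}=S(y_j,u_j)\ \ (j\ge0),\qquad
   y_j=P(y_{j+1},u_j)\ \ (j<0). \]
This map is continuous and onto. It is a homomorphism because
$P(y_1,y_0)=y_0$. $\Box$

\section{Unimodal systems}

A system $(I,g)$ on $I=[a,b]$ is unimodal with turning point $c\in(a,b)$
if $g(a)=g(b)=a$ and $g$ is strictly increasing on $[a,c]$ and strictly
decreasing on $[c,b]$. Put $c_n=g^n(c)$. The kneading sequence
$\nu=\nu_1\nu_2\ldots$ has $\nu_n=0$ if $c_n<c$ and $\nu_n=1$ if $c_n>c$.
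It terminates if the orbit returns to $c$. It is \emph{aperiodic} if it
is infinite and not eventually periodic. In that case the points $c_n$
are distinct and $a<c_2<c<c_1$.

A homterval is a nondegenerate interval on which all iterates of $g$ are
monotone. Let $\Delta(n)$ be the greatest length of an interval on which
$g^n$ is monotone. If there are no homtervals, then $\Delta(n)\to0$ by
compactness. \emph{In Sections 3--5 we assume that $(I,g)$ is unimodal,
has no homtervals, and has aperiodic kneading sequence.}

\begin{dfn}
A time $n\ge1$ is high if $\nu_1+\cdots+\nu_n$ is odd, and low otherwise.
The sequence $\nu$ has high returns if for every $d$ there is a high $n$
with $\nu_{n+1}\ldots\nu_{n+d}=\nu_1\ldots\nu_d$.

A number $n\ge1$ is a renormalization period if $\nu_{in+j}=\nu_j$ for
all $i\ge0$ and $0<j<n$. The sequence $\nu$ is finitely renormalizable if
it has only finitely many renormalization periods.
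\end{dfn}

The second notion is the usual renormalization, written in terms of
$\nu$. Having high returns is equivalent to
\begin{equation}\label{high}
\inf\{|c_n-c| : n \mbox{ is high}\}=0 .
\end{equation}
Indeed, (\ref{high}) gives high returns by continuity. Conversely, a
repetition of length $d$ gives $|c_{n+1}-c_1|\le\Delta(d)$, and $c$ is
the only preimage of $c_1$.

\begin{pro}\label{nechigh}
If $(I,g)$ is a factor of a finite automaton, then $\nu$ has high
returns.
\end{pro}
Proof: Suppose not. Then there is $\varepsilon>0$ with
$|c_n-c|\ge\varepsilon$ for all high $n$. For $n\ge1$ put
$\theta_n=(-1)^{\nu_1+\cdots+\nu_{n-1}}$, and say that $x$ is
\emph{behind} $c_n$ if $\theta_nx\le\theta_nc_n$. Then $c$ is behind
$c_n$ iff $n$ is high. Consequently:
\begin{quote}
$(*)$ If $x$ is behind $c_n$ and $|x-c_n|<\varepsilon$, then $c$ does not
lie between $x$ and $c_n$, and $g(x)$ is behind $c_{n+1}$.
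\end{quote}
Let $\varphi:(X,f)\to(I,g)$ be a factorization of a finite automaton, and
let $\varphi(u)=c$. Choose $N$ so that states with equal $N$-windows have
images less than $\varepsilon$ apart. There are distinct $n,m\ge1$ with
$W_N(f^n(u))=W_N(f^m(u))$ and $\theta_n=\theta_m=\theta$. Apply Lemma
\ref{splice} with $v=f^m(u)$ and put $x_i=\varphi(f^i(z))$. Then
\[ |x_i-c_i|<\varepsilon\ \ (0\le i\le n),\qquad
   |x_{n+i}-c_{m+i}|<\varepsilon\ \ (i\ge0). \]
Since $x_1=g(x_0)\le c_1$, the point $x_1$ is behind $c_1$. By $(*)$,
$x_n$ is behind $c_n$. If $x_n$ were behind $c_m$ and different from it,
then by $(*)$ the interval between them would be a homterval. Hence
$\theta c_m\le\theta x_n\le\theta c_n$. Exchanging $n$ and $m$ gives
$\theta c_n\le\theta c_m$. So $c_n=c_m$, contrary to aperiodicity.
$\Box$\medskip

Property $(*)$ is also what obstructs shadowing for the tent maps in
\cite{CKY}. We turn to the second obstruction, extending the argument
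given for period doubling in \cite{Ku93,Ku94}.

\begin{lem}\label{renorm}
For a renormalization period $n$, let $J_n$ be the smallest closed
interval containing all $c_{in+1}$, $i\ge0$. Then $g^n(J_n)\subseteq J_n$
and $0<|J_n|\le\Delta(n-1)$.
\end{lem}
Proof: For $0<j<n$ the points $c_{in+j}$, $i\ge0$, lie on one side of
$c$. So $g^{n-1}$ is monotone on $J_n$ and maps it onto the smallest
closed interval containing all $c_{in}$, $i\ge1$. As $c_1\in J_n$, the
set $g^{-1}(J_n)$ is a closed interval, and it contains these points.
Thus $g^n(J_n)\subseteq J_n$. Finally $|J_n|>0$ since $c_{n+1}\ne c_1$.
$\Box$

\begin{pro}\label{necren}
If $(I,g)$ is a factor of a finite automaton, then $\nu$ is finitely
renormalizable.
\end{pro}
Proof: Take $q$ from Proposition \ref{known}(a). Each $J_n$ contains a
point $x$ for which $\omega(x)$ has at most $q$ elements. This set is
permuted by $g$ and meets $J_n$, so $J_n$ contains a fixed point of
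$g^{q!}$. If there were infinitely many renormalization periods, these
points would converge to $c_1$, and $c_1$ would be periodic.
$\Box$\medskip

Neither obstruction occurs when the orbit of $c$ is somewhere dense.

\begin{pro}\label{dense}
If $\omega(c)$ contains a nondegenerate interval, then $\nu$ has high
returns and is finitely renormalizable.
\end{pro}
Proof: Some image of this interval has $c$ in its interior, so
$U=(c-\varepsilon,c+\varepsilon)\subseteq\omega(c)$ for all small
$\varepsilon>0$. As there are no homtervals, there are $z\in U$ and
$m\ge1$ with $g^m(z)=c$ and $g^i(z)\ne c$ for $0\le i<m$. Near $z$ the
map $g^m$ is strictly monotone. Hence there is an open interval
$U'\subseteq U$ adjacent to $z$ such that, for $x\in U'$, we have
$g^m(x)\in U$ and an odd number of the points $g(x),\ldots,g^m(x)$ exceed
$c$. Some $c_n$, $n\ge1$, lies in $U'$. Then $c_n,c_{n+m}\in U$, and one
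of the times $n$, $n+m$ is high. This proves (\ref{high}).

Every recurrent point of an interval map is a limit of periodic points
(Coven and Hedlund \cite{CH}), so $\omega(c)$ contains a periodic orbit.
This orbit meets every $J_n$, since
$\omega(c)\subseteq\bigcup_{j<n}g^j(J_n)$. It does not contain $c_1$, so
by Lemma \ref{renorm} there are only finitely many renormalization
periods. $\Box$\medskip

The last lemma of this section lets us ignore the points without
preimages.

\begin{lem}\label{image}
If $g(I)=[a,c_1]$ is a finite union of closed invariant sets, each of
which is a factor of a finite automaton, then $(I,g)$ is a factor of a
finite automaton.
\end{lem}
Proof: Let $\varphi_j$ be the factorizations, and let
$h:[a,c_1]\to[c,b]$ be the inverse of the decreasing branch of $g$. Put
the automata side by side and add a stationary tape with letters $(j,i)$,
$i\in\{0,1\}$. On reading $(j,0)$, keep this letter and let all the
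automata make a step. On reading $(j,1)$, rewrite it to $(j,0)$ and do
nothing else. Send a state to $\varphi_j(u_j)$ in the first case and to
$h(\varphi_j(u_j))$ in the second, where $u_j$ is the state of the $j$-th
automaton. This is a homomorphism onto $[a,c_1]\cup[c,b]=I$. $\Box$

\section{Markers}

Throughout this section $\nu$ has high returns and is finitely
renormalizable. Then $c$ is recurrent, so by \cite{CH} there are periodic
orbits $O$, other than fixed points, passing arbitrarily close to $c$.
The finite set $E=g^{-1}(O\cup\{a\})$ is invariant, contains $O$, $a$ and
$b$, and contains no $c_n$, $n\ge0$. Its points $e<c<e'$ adjacent to $c$
satisfy $g(e)=g(e')$. We fix $O$ so close to $c$ that
\begin{equation}\label{choice}
c_n\notin[e,e']\quad\mbox{for every renormalization period } n.
\end{equation}

The points of $E\cup\{c\}$ cut $I$ into closed intervals $V_i$, $i\in A$.
We order the alphabet $A$ from left to right. The letters $L$, $R$ with
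$V_L=[e,c]$, $V_R=[c,e']$ are called \emph{central}. A \emph{flip}
replaces a central letter by the other one, and we write $\hat L=R$,
$\hat R=L$. For a finite or infinite word $w=w_0w_1\ldots$ put
$V_w=\bigcap_ig^{-i}(V_{w_i})$. If $w$ has length $n$ and $V_w$ is not
empty, it is a closed interval, possibly a point, of length at most
$\Delta(n)$.

A finite word is odd or even according to the number of its letters
$\ge R$. For words of equal length put $wi\ldots\prec wj\ldots$ if $w$ is
even and $i<j$, or $w$ is odd and $i>j$. This is the usual linear order
of kneading theory. A sequence lying between two sequences with a common
prefix has that prefix too; ``between'' always allows equality. Moreover
(\cite[Proposition 5]{Ku94}),
\begin{equation}\label{order}
u\prec v,\quad z\in V_u,\quad z'\in V_v\quad\Longrightarrow\quad z\le z'.
\end{equation}

For a one-sided or two-sided sequence $x$ write
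$x_{\ge t}=x_tx_{t+1}\ldots$ and $x_{>t}=x_{\ge t+1}$. Define $\kappa$ by
$\kappa_0=L$ and $c_n\in\mathrm{int}\,V_{\kappa_n}$ for $n\ge1$, and put
$K=\kappa_{>0}$. A time $n$ is high iff $\kappa_1\ldots\kappa_n$ is odd.
Since $c_{j+1}<c_1$ for $j\ge1$, (\ref{order}) gives
\begin{equation}\label{max}
\kappa_{>j}\preceq K\quad\mbox{for all } j\ge0.
\end{equation}
If $n\ge1$ and $\kappa_n$ is central, the definition of the order gives
\begin{equation}\label{flip}
\kappa_1\ldots\kappa_{n-1}\hat\kappa_n\prec\kappa_1\ldots\kappa_n
\quad\Longleftrightarrow\quad n\mbox{ is high}.
\end{equation}

Put $G_i=g(V_i)$ for noncentral $i$, and $G_L=G_R=[g(e),b]$.

\begin{dfn}
A path is a sequence $x\in A^{\Z}$ with $V_{x_{t+1}}\subseteq G_{x_t}$
for all $t$. A position $t$ is a fault of a sequence $x$ if $x_t$ is
central and $x_{>t}\succ K$. The subshift of all paths without faults is
denoted by $\Sigma$.
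\end{dfn}

Each $G_i$ has its endpoints in $E$, so it contains both or neither of
$V_L$, $V_R$. Since also $G_L=G_R$, flips take paths to paths.

The following is a version of \cite[Proposition 7]{Ku94}.

\begin{lem}\label{coding}
For $x\in\Sigma$ the set $V_{x_{\ge0}}$ is a single point $\psi(x)$, and
$\psi:(\Sigma,\sigma)\to(g(I),g)$ is a factorization.
\end{lem}
Proof: We show by induction on the length that the words of $x$ define
nonempty sets. Let $iw$ occur in $x$, where $w$ has length $m\ge1$ and
$V_w\ne\emptyset$. Then $V_w\subseteq G_i$, and we need $V_w$ to meet
$g(V_i)$. This is clear for noncentral $i$. For central $i$ we have
$g(V_i)=[g(e),c_1]$ and $w\preceq\kappa_1\ldots\kappa_m$. In case of
equality $c_1\in V_w$, and otherwise $V_w\subseteq[g(e),c_1]$ by
(\ref{order}). As $\Delta(n)\to0$, the map $\psi$ is a well defined
homomorphism. Its image is closed, and lies in $g(I)$ because
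$\sigma(\Sigma)=\Sigma$.

Since $g$ maps $g(I)$ onto itself, each $z_0\in g(I)$ lies on a two-sided
orbit $(z_t)$. For all but countably many $z_0$ this orbit avoids
$E\cup\{c\}$, and then $z_t\in V_{x_t}$ defines a path $x$. It has no
faults by (\ref{order}), since $z_{t+1}<c_1$ for all $t$. So the image of
$\psi$ is dense in $g(I)$. $\Box$

\begin{dfn}
For each sequence $x$ over $A$ define sets of markers
$M_0(x)\supseteq M_1(x)\supseteq\cdots$, together with numbers $n_k$, as
follows. The set $M_0(x)$ consists of all $t$ with $x_t$ central. The
number $n_k$ is the least high time in $M_k(\kappa)$, and
\[ M_{k+1}(x)=\{t\in M_k(x) :\ t+n_k\in M_k(x),\ \
   x_{t+i}=\kappa_i\mbox{ for }0<i<n_k\}. \]
\end{dfn}

Let us check that $n_k$ exists. Put $N_k=n_0+\cdots+n_{k-1}$. By
induction, $0\in M_k(\kappa)$, and the relation $t\in M_k(x)$ depends
only on whether $x_t$ is central and on the next $N_k$ letters. Hence
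\begin{equation}\label{window}
x_t\mbox{ central},\quad
x_{t+1}\ldots x_{t+N_k}=\kappa_1\ldots\kappa_{N_k}
\quad\Longrightarrow\quad t\in M_k(x).
\end{equation}
So $n\in M_k(\kappa)$ whenever $c_n$ is close enough to $c$, and by
(\ref{high}) some such $n$ is high.

\begin{lem}\label{grow}
$n_k\to\infty$.
\end{lem}
Proof: The sequence is nondecreasing. Suppose that $n_k=n$ for all large
$k$, and put $M=\bigcap_kM_k(\kappa)$. Then $0\in M$, and $t\in M$
implies $t+n\in M$ and $\kappa_{t+i}=\kappa_i$ for $0<i<n$. Thus $n$ is a
renormalization period and $\kappa_n$ is central, contrary to
(\ref{choice}). $\Box$

\begin{lem}\label{convex}
Let $t\in M_k(x)$, $s\in M_k(y)$ and $j\ge0$.\\
(a) If $\kappa_j$ is central and $x_{>t}\preceq\kappa_{>j}$, then
$j\in M_k(\kappa)$.\\
(b) If $\kappa_{\ge j}$ lies between $x_{\ge t}$ and $y_{\ge s}$, then
$j\in M_k(\kappa)$.
\end{lem}
Proof: For each $k$, (a) implies (b). Indeed, let
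$x_{\ge t}\preceq\kappa_{\ge j}\preceq y_{\ge s}$. Then $\kappa_j$ is
central. If $\kappa_j=L$, then $x_t=L$ and $x_{>t}\preceq\kappa_{>j}$. If
$\kappa_j=R$, then $y_s=R$ and $y_{>s}\preceq\kappa_{>j}$.

For $k=0$, (a) is trivial. Assume both parts for $k$ and the hypotheses
of (a) for $k+1$, and put $n=n_k$. Then $j\in M_k(\kappa)$. In
$x_{>t}\preceq\kappa_{>j}\preceq K$ the outer sequences begin with
$\kappa_1\ldots\kappa_{n-1}$. So the middle one does too, and
$\kappa_{\ge j+n}$ lies between $x_{\ge t+n}$ and $\kappa_{\ge n}$. By
(b), $j+n\in M_k(\kappa)$. Thus $j\in M_{k+1}(\kappa)$. $\Box$\medskip

The next lemma is the reason for using the \emph{least high} time. Its
part (c) says that the words which define the markers of a given level do
not overlap and contain no faults.

\begin{lem}\label{overlap}
Let $k\ge0$ and $n=n_k$.\\
(a) Let $p\in M_k(x)$, $q\in M_k(y)$, $d\ge0$, and $x_{p-i}=y_{q-i}$ for
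$0<i<d$. If $p-d\in M_k(x)$ and $y_{q-d}$ is central, then
$q-d\in M_k(y)$.\\
(b) There is no decomposition $n=j+m$ with $j,m\ge1$, $\kappa_j$ central,
$m\in M_k(\kappa)$, and $\kappa_{j+i}=\kappa_i$ for $0<i<m$.\\
(c) If $s\in M_{k+1}(x)$ and $s<t<s+n$, then $t\notin M_{k+1}(x)$ and $t$
is not a fault of $x$.
\end{lem}
Proof: Part (a) is trivial for $k=0$. We assume (a) for $k$, and deduce
(b) and (c) for $k$ and (a) for $k+1$.

Suppose that a decomposition as in (b) exists. By (a) with $x=y=\kappa$,
$p=d=m$ and $q=n$, we get $j\in M_k(\kappa)$. By the minimality of $n$,
both $j$ and $m$ are low. So
$\kappa_{j+1}\ldots\kappa_n=\kappa_1\ldots\kappa_{m-1}\kappa_n$ is odd,
while $\kappa_1\ldots\kappa_m$ is even. Both words end with a central
letter, hence $\kappa_n=\hat\kappa_m$. Since $m$ is low, (\ref{flip})
gives $\kappa_{>j}\succ K$, contrary to (\ref{max}).

For (c) put $j=t-s$ and $m=n-j$. Suppose first that $t\in M_{k+1}(x)$.
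Then $\kappa_j=x_t$ and $\kappa_m=x_{t+m}=x_{s+n}$ are central, and
$\kappa_{j+i}=x_{t+i}=\kappa_i$ for $0<i<m$. Apply (a) with $p=t+n$,
$y=\kappa$, $q=n$ and $d=j$. As $p-d=s+n\in M_k(x)$, we get
$m\in M_k(\kappa)$, contrary to (b).

Suppose next that $t$ is a fault. Again $\kappa_j=x_t$ is central. In
$\kappa_{>j}\preceq K\prec x_{>t}$ the outer sequences begin with
$\kappa_{j+1}\ldots\kappa_{n-1}$. Hence $\kappa_i=\kappa_{j+i}$ for
$0<i<m$, and $\kappa_{\ge m}$ lies between $\kappa_{\ge n}$ and
$x_{\ge s+n}$. By Lemma \ref{convex}(b), $m\in M_k(\kappa)$, again
contrary to (b).

Finally assume the hypotheses of (a) for $k+1$. The case $d=0$ is
trivial, and otherwise $d\ge n$ by (c). Therefore
$y_{q-d+i}=x_{p-d+i}=\kappa_i$ for $0<i<n$. By (a) for $k$,
$q-d\in M_k(y)$. It remains to see that $q-d+n\in M_k(y)$. This is clear
if $d=n$. If $d>n$, then $p-d+n\in M_k(x)$ and $y_{q-d+n}=x_{p-d+n}$ is
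central, so (a) for $k$ applies with $d-n$ in place of $d$. $\Box$

\begin{lem}\label{stable}
Let $x'$ be obtained from $x$ by flips at a set of positions
$P\subseteq M_k(x)$. Then $M_i(x')=M_i(x)$ for $i\le k$. If
$P\subseteq M_{k+1}(x)+n_k$, this holds also for $i=k+1$.
\end{lem}
Proof: Clearly $M_0(x')=M_0(x)$. Suppose that $M_i(x')=M_i(x)$ and that
$P$ is contained in $M_{i+1}(x)$ or in $M_{i+1}(x)+n_i$. By Lemma
\ref{overlap}(c), distinct elements of $M_{i+1}(x)$ are at least $n_i$
apart. So for $t\in M_{i+1}(x)$ no element of $P$ lies strictly between
$t$ and $t+n_i$, and $t\in M_{i+1}(x')$. Thus
$M_{i+1}(x)\subseteq M_{i+1}(x')$. The hypothesis on $P$ now holds for
$x'$ as well, and the opposite inclusion follows by symmetry. Both claims
follow by induction on $i$. $\Box$

\section{Subshifts of finite type}

We keep the assumptions of Section 4 for the next two propositions.

\begin{dfn}
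$Y_k$ is the set of paths $x$ all of whose faults belong to $M_{k+1}(x)$.
\end{dfn}

By (\ref{window}), a fault $t\notin M_{k+1}(x)$ satisfies
$x_{t+1}\ldots x_{t+N_{k+1}}\succ\kappa_1\ldots\kappa_{N_{k+1}}$. So the
word $x_t\ldots x_{t+N_{k+1}}$ decides whether $t$ is a fault outside
$M_{k+1}(x)$, and $Y_k$ is a $\Z$-subshift of finite type. The sets $Y_k$
decrease. By Lemma \ref{grow}, a position $t$ which lies in all $M_k(x)$
has $x_{>t}=K$ and is not a fault. Hence $\bigcap_kY_k=\Sigma$.

\begin{pro}\label{repair}
For $x\in Y_k$ let $F$ be the set of faults of $x$ outside $M_{k+2}(x)$,
and let $\rho_k(x)$ be obtained from $x$ by flips at the positions
$F+n_k$. Then $\rho_k$ is a homomorphism from $Y_k$ to $Y_{k+1}$ which is
the identity on $\Sigma$.
\end{pro}
Proof: Put $n=n_k$, $n'=n_{k+1}$ and $x'=\rho_k(x)$. Since
$F\subseteq M_{k+1}(x)$, the positions $F+n$ lie in $M_k(x)$, so $x'$ is
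a well defined path. Membership in $F$ is decided by a word of bounded
length, so $\rho_k$ is continuous and commutes with $\sigma$. It clearly
fixes the points of $\Sigma$. By Lemma \ref{stable},
$M_{k+1}(x')=M_{k+1}(x)$. We prove $x'\in Y_{k+1}$ in three steps.

1. \emph{No $t\in F$ is a fault of $x'$.} The sequence $x_{>t}\succ K$
begins with $\kappa_1\ldots\kappa_{n-1}$ followed by a central letter.
Since $n$ is high, this letter is $\kappa_n$ by (\ref{flip}). As
$t\in M_{k+1}(x')$, the sequence $x'_{>t}$ begins with
$\kappa_1\ldots\kappa_{n-1}\hat\kappa_n$. So $x'_{>t}\prec K$.

2. \emph{$M_{k+2}(x)\subseteq M_{k+2}(x')$.} Let $s\in M_{k+2}(x)$. It
suffices to show that no $t\in F$ satisfies $s<t+n<s+n'$. The case $t<s$
contradicts Lemma \ref{overlap}(c) for $k$, since $s$ and $t$ both lie in
$M_{k+1}(x)$. The case $t=s$ contradicts the definition of $F$. The case
$t>s$ contradicts Lemma \ref{overlap}(c) for $k+1$, since $t$ is a fault.

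3. \emph{Every fault $s$ of $x'$ lies in $M_{k+2}(x')$.} If $s$ is also a
fault of $x$, this follows from steps 1 and 2. Otherwise
\[ x_{>s}\preceq K\prec x'_{>s}. \]
Let $t+n$, with $t\in F$, be the first flipped position after $s$. Step 1
excludes $s=t$, and Lemma \ref{overlap}(c) applied to $x'$ excludes
$t<s<t+n$. So $j=t-s$ is positive. The first $j$ letters of $x_{>s}$ and
$x'_{>s}$ agree, and therefore form the word $w=\kappa_1\ldots\kappa_j$.
In particular $\kappa_j=x_t$ is central, and
\[ w\,x_{>t}\preceq w\,\kappa_{>j}\prec w\,x'_{>t}. \]
But $x_{>t}\succ K\succeq\kappa_{>j}$, so $w$ must be odd. Thus $j$ is
high and $x'_{>t}\prec\kappa_{>j}$. Since $t\in M_{k+1}(x')$, Lemma
\ref{convex}(a) gives $j\in M_{k+1}(\kappa)$. Hence $j\ge n'$, and
$x'_{s+i}=\kappa_i$ for $0<i\le n'$.

Now apply Lemma \ref{overlap}(a) for $k+1$ to the markers
$j\in M_{k+1}(\kappa)$ and $t\in M_{k+1}(x')$, first with $d=j$ and then
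with $d=j-n'$. As $0$ and $n'$ lie in $M_{k+1}(\kappa)$, it shows that
$s$ and $s+n'$ lie in $M_{k+1}(x')$. Therefore $s\in M_{k+2}(x')$.
$\Box$

\begin{pro}\label{extend}
The map $\psi$ extends to a factorization
$\Phi:(Y_0,\sigma)\to(g(I),g)$.
\end{pro}
Proof: For $x\in Y_0$ put $x^{(0)}=x$ and $x^{(k+1)}=\rho_k(x^{(k)})$.
Let $y$ be any limit point of this sequence. Then
$y\in\bigcap_kY_k=\Sigma$. For $l\ge k$ the map $\rho_l$ flips only
markers of level $k$, and by Lemma \ref{stable} it does not change the
set of these markers. So $y$ is obtained from $x^{(k)}$ by flips inside
$M_k(x^{(k)})$, and $M_k(y)=M_k(x^{(k)})$ by the same lemma.

Fix $k\ge1$ and put $n=n_{k-1}$. If $\tilde x\in Y_0$ is close enough to
$x$, then $\tilde x^{(k)}$ and $x^{(k)}$ have the same letters and the
same markers of level $k$ at the positions $0,\ldots,n-1$. We claim that
for every limit point $\tilde y$ of $(\tilde x^{(l)})$,
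\begin{equation}\label{cont}
|\psi(y)-\psi(\tilde y)|\le2\Delta(n).
\end{equation}
This is clear if $y$ and $\tilde y$ agree at these positions. Otherwise
the first of them at which they differ, say $p$, lies in
$M_k(y)\cap M_k(\tilde y)$. Then $y_{\ge0}$ and $\tilde y_{\ge0}$ begin,
in some order, with the words
\[ u=wL\kappa_1\ldots\kappa_{n-1},\qquad
   v=wR\kappa_1\ldots\kappa_{n-1}, \]
where $w$ has length $p$. The interval $V_w$ (which is $I$ if $p=0$)
contains $\psi(y)$ and $\psi(\tilde y)$, and $c$ lies between their
images under $g^p$. So there is $z\in V_w$ with $g^p(z)=c$. This point
belongs to both $V_u$ and $V_v$, and each of these intervals has length
at most $\Delta(n)$. This proves (\ref{cont}).

By Lemma \ref{grow}, the bound in (\ref{cont}) tends to zero as
$k\to\infty$. Taking $\tilde x=x$, we see that $\Phi(x)=\psi(y)$ does not
depend on the limit point $y$. Then (\ref{cont}) shows that $\Phi$ is
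continuous. Since $\sigma(y)$ is a limit point for $\sigma(x)$, we have
$\Phi\sigma=g\Phi$. Finally $\Phi=\psi$ on $\Sigma$, so $\Phi$ is onto by
Lemma \ref{coding}. $\Box$

\begin{thm}\label{main}
For a unimodal system $(I,g)$ without homtervals and with aperiodic
kneading sequence $\nu$, the following are equivalent:\\
(i) $(I,g)$ is a factor of a finite automaton;\\
(ii) $(g(I),g)$ is a factor of a $\Z$-subshift of finite type;\\
(iii) $\nu$ has high returns and is finitely renormalizable.
\end{thm}
Proof: (i) implies (iii) by Propositions \ref{nechigh} and \ref{necren}.
(iii) implies (ii) by Proposition \ref{extend}. (ii) implies (i) by
Lemmas \ref{sft} and \ref{image}. $\Box$\medskip

When the core $C=[c_2,c_1]$ is transitive, a single binary tape is
enough.

\begin{thm}\label{full}
If the conditions of Theorem \ref{main} hold and $C=\omega(z)$ for some
$z\in C$, then $(C,g)$ is a factor of $(\{0,1\}^{\Z},\sigma)$.
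\end{thm}
Proof: Project the letters $\le L$ to $0$ and the letters $\ge R$ to $1$.
Choose $m$ with $\Delta(m)<c_2-a$. The projection of $\Sigma$ omits the
word $10^m$. Otherwise some point of $g([c,c_1])=[c_2,c_1]$ would stay in
$[a,c]$ for $m$ consecutive times, and $g^m$ would be monotone on
$[a,c_2]$. By compactness, the projection of some $Y_k$ omits $10^m$ too.
For letters $i$ with the same projection, the intervals $G_i$ have
disjoint interiors. So a word of a path is determined by its projection
and its last letter. Hence $Y_k$ has entropy less than $\log2$.

Take $y\in\Sigma$ with $\psi(y)=z$. Then $\psi(\omega(y))=C$, and
$\omega(y)$ lies in one irreducible component $Y$ of $Y_k$. Thus
$\Phi(Y)\supseteq C$. If $x\in Y$ has $\omega(x)=Y$, the orbit of
$\Phi(x)$ therefore enters the invariant interval $C$, and
$\Phi(Y)=\omega(\Phi(x))=C$. The fixed point of $g$ in $(c,c_1)$ is not
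in $E$, so any sequence coding it is constant from position $0$ on. Hence
$\omega(y)$, and with it $Y$, contains a constant sequence.

By Boyle's theorem \cite{By}, an irreducible $\Z$-subshift of finite type
with a fixed point is a factor of every irreducible $\Z$-subshift of
finite type of greater entropy. So $Y$ is a factor of $\{0,1\}^{\Z}$.
$\Box$

\begin{cor}
For almost every $s\in(\sqrt2,2]$, the tent map
$x\mapsto s\min(x,1-x)$ restricted to its core is a factor of
$(\{0,1\}^{\Z},\sigma)$.
\end{cor}
Proof: These maps have no homtervals, and $\omega(c)=C$ for almost every
$s$ (Brucks and Misiurewicz \cite{BM}). Then $\nu$ is aperiodic, because
a finite or eventually periodic kneading sequence makes $\omega(c)$
finite. Apply Proposition \ref{dense} and Theorem \ref{full}. $\Box$

\section{$S$-unimodal systems}

\begin{dfn}
A unimodal system $(I,g)$ is $S$-unimodal if $g$ is of class $C^3$,
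$g''(c)<0$, and at all points other than $c$ we have $g'\ne0$ and
$g'''/g'-\frac32(g''/g')^2<0$.
\end{dfn}

We use two classical facts about these systems (see \cite{Gu} and
\cite[Chapter II]{MS}). By Guckenheimer's theorem, there is a homterval
only if some periodic orbit is attracting, at least from one side. By
Singer's theorem, the immediate basin of such an orbit contains $c$ or an
endpoint of $I$.

\begin{thm}\label{sunimodal}
An $S$-unimodal system with aperiodic kneading sequence $\nu$ is a factor
of a finite automaton iff $\nu$ has high returns and is finitely
renormalizable.
\end{thm}
Proof: Let $a'$ be the largest fixed point in $[a,c]$, and let $b'>c$
satisfy $g(b')=a'$. The interval $[a,a']$ is invariant, so aperiodicity
gives $c_2>a'$ and $c_1<b'$. Thus $g$ is $S$-unimodal on $I'=[a',b']$,
with the same kneading sequence. Since $g(x)>x$ on $(a',c]$, the point
$a'$ is not attracting in $I'$. Since $\nu$ is aperiodic, no periodic
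orbit attracts $c$. So $I'$ contains no homtervals. If $a'=a$, Theorem
\ref{main} completes the proof.

Let $a'>a$. The proofs of Propositions \ref{nechigh} and \ref{necren} use
the absence of homtervals only in a neighbourhood of $[c_2,c_1]$, so the
conditions are still necessary. If they hold, then $[a',c_1]$ is a factor
of a finite automaton by Theorem \ref{main} for $I'$ and Lemma \ref{sft}.
So is $[a,a']$, by Proposition \ref{known}(b). Now apply Lemma
\ref{image}, whose proof does not involve homtervals. $\Box$\medskip

By \cite[Corollary 1]{Ku94}, $S$-unimodal systems with finite or
eventually periodic kneading sequences are factors of finite automata.
Theorem \ref{sunimodal} covers all the others.

\begin{cor}
For almost every $r\in(0,4]$, the logistic map $g_r(x)=rx(1-x)$ on
$[0,1]$ is a factor of a finite automaton. The parameters for which it is
such a factor and has aperiodic kneading sequence form a set of positive
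measure.
\end{cor}
Proof: If $g_r$ has a hyperbolic attracting periodic orbit, this orbit
attracts $c$, and \cite[Corollary 1]{Ku94} applies. The remaining
parameters have positive measure (Jakobson \cite{Ja}). For almost all of
them, $g_r$ has an absolutely continuous invariant probability measure
(Lyubich \cite{Ly02}), whose support is a cycle of intervals, and the
orbit of $c$ is equidistributed with respect to it (Avila and Moreira
\cite[Theorem B]{AM}). Then $\omega(c)$ contains an interval and $\nu$ is
aperiodic. In the proof of Theorem \ref{sunimodal} we have $a'=0$, so
there are no homtervals. Apply Proposition \ref{dense} and Theorem
\ref{main}. $\Box$

\begin{exm}
The Fibonacci map has aperiodic kneading sequence and is a factor of a
finite automaton.
\end{exm}
Proof: This logistic map (see Lyubich and Milnor \cite{LM}) has kneading
sequence $\nu=\lim w_k=1001110110010\ldots$, where $w_0=1$, $w_1=10$,
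$w_{k+1}=w_k\hat w_{k-1}$, and the hat changes the last bit. The lengths
$S_k$ of the words $w_k$ are Fibonacci numbers, so consecutive ones are
coprime. By induction each $w_k$ has an odd number of ones, and
$\sigma^{S_k}(\nu)\to\nu$. Thus $\nu$ has high returns.

If $\nu$ were eventually periodic, it would be periodic, with least
period dividing all large $S_k$. It would then be constant, which it is
not. If $n$ is a renormalization period, then $(\nu_{in})_{i\ge1}$ is not
constant, by aperiodicity. But $(\nu_{in+S_k})_{i\ge1}$ is constant
unless $n$ divides $S_k$. So $n$ divides all large $S_k$, and $n=1$.
Theorem \ref{sunimodal} applies. $\Box$

\begin{exm}
There are uncountably many finitely renormalizable logistic maps which
are not factors of finite automata.
\end{exm}
Proof: Let $\nu=100u$, where $u$ is an aperiodic concatenation of the
words $10$ and $11$. Every proper shift of $\nu$ begins with $0$, $11$ or
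$101$, and so precedes $\nu$ in the kneading order. Hence $\nu$ is the
kneading sequence of a logistic map (see \cite[Chapter II]{MS}). The word
$100$ occurs only once in $\nu$. So no renormalization period exceeds
$3$, and $\nu$ does not have high returns. $\Box$\medskip

The repairs in Proposition \ref{repair} depend on the past as well as on
the future of a sequence. We do not know whether the subshift in Theorem
\ref{main}(ii) can always be taken one-sided.

\begin{thebibliography}{99}
\bibitem{AM} A. Avila, C. G. Moreira, Statistical properties of unimodal
maps: physical measures, periodic orbits and pathological laminations,
Publ. Math. IH\'ES 101 (2005), 1--67. Numbering as in arXiv:math/0306155.
\bibitem{Bo} R. Bowen, Markov partitions for Axiom A diffeomorphisms,
Amer. J. Math. 92 (1970), 725--747.
\bibitem{By} M. Boyle, Lower entropy factors of sofic systems, Ergodic
Theory Dynam. Systems 3 (1983), 541--557.
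\bibitem{BM} K. Brucks, M. Misiurewicz, The trajectory of the turning
point is dense for almost all tent maps, Ergodic Theory Dynam. Systems 16
(1996), 1173--1183.
\bibitem{Ch} L. Chen, Linking and the shadowing property for piecewise
monotone maps, Proc. Amer. Math. Soc. 113 (1991), 251--263.
\bibitem{CH} E. M. Coven, G. A. Hedlund, $\overline P=\overline R$ for
maps of the interval, Proc. Amer. Math. Soc. 79 (1980), 316--318.
\bibitem{CKY} E. M. Coven, I. Kan, J. A. Yorke, Pseudo-orbit shadowing in
the family of tent maps, Trans. Amer. Math. Soc. 308 (1988), 227--241.
\bibitem{GM} C. Good, J. Meddaugh, Shifts of finite type as fundamental
objects in the theory of shadowing, Invent. Math. 220 (2020), 715--736.
\bibitem{GOP} C. Good, P. Oprocha, M. Puljiz, Shadowing, asymptotic
shadowing and s-limit shadowing, Fund. Math. 244 (2019), 287--312.
\bibitem{Gu} J. Guckenheimer, Sensitive dependence to initial conditions
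for one dimensional maps, Comm. Math. Phys. 70 (1979), 133--160.
\bibitem{Ja} M. V. Jakobson, Absolutely continuous invariant measures for
one-parameter families of one-dimensional maps, Comm. Math. Phys. 81
(1981), 39--88.
\bibitem{Ku93} P. K\r{u}rka, One dimensional dynamics and factors of
finite automata, Acta Univ. Carolin. Math. Phys. 34 (1993), no. 2,
83--95.
\bibitem{Ku94} P. K\r{u}rka, Regular unimodal systems and factors of
finite automata, Theoret. Comput. Sci. 133 (1994), 49--64. Numbering as
in the 1993 preprint.
\bibitem{Ly94} M. Lyubich, Combinatorics, geometry and attractors of
quasi-quadratic maps, Ann. of Math. 140 (1994), 347--404.
\bibitem{Ly02} M. Lyubich, Almost every real quadratic map is either
regular or stochastic, Ann. of Math. 156 (2002), 1--78.
\bibitem{LM} M. Lyubich, J. Milnor, The Fibonacci unimodal map, J. Amer.
Math. Soc. 6 (1993), 425--457.
\bibitem{Ma} M. Martens, Distortion results and invariant Cantor sets of
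unimodal maps, Ergodic Theory Dynam. Systems 14 (1994), 331--349.
\bibitem{MS} W. de Melo, S. van Strien, One-Dimensional Dynamics,
Springer, Berlin, 1993.
\bibitem{Pe} D. Peng, Shadowing in dynamical systems: zero-dimensional
extensions and inverse limits, arXiv:2606.14435 (2026).
\end{thebibliography}

\end{document}
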